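# Polynomial-Time Agnostic Learning of Sigmoid Networks in Fixed Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks of logistic sigmoid gates are among the oldest models in machine learning. A fixed sigmoid architecture has been known since 1993 to be learnable from few examples. However, the known polynomial-time algorithms either replace the sigmoid by a piecewise polynomial function or restrict the weights or the data. We show that none of these restrictions is needed. For every fixed architecture with $d$ inputs, we give a polynomial-time algorithm that classifies an adversarial sequence of $n$ points with $L$-bit coordinates and makes, in expectation, at most $(L+\log n)^{O(1)}n^{1-1/(2d+4)}$ more mistakes than the best choice of real weights. In particular, the architecture is agnostically learnable in polynomial time under every distribution. The same holds for every model definable with arithmetic and the exponential function. For regression with weights of polynomial bit length, it is enough to fix the number of inputs and the depth. Under a standard cryptographic assumption, the exponent of the running time must then depend on both.

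## 1 Introduction

**Problem statement and motivation.** A *network* with $d$ inputs is an acyclic circuit. Each gate applies an activation function to an affine combination of the inputs and of earlier gates, and the output is one more affine combination. The *depth* is the largest number of gates on a path. In a *sigmoid network* every activation is
$$\sigma(z)=1/(1+e^{-z}).$$
An *architecture* specifies the circuit but leaves the vector $\theta$ of weights and biases free.

A network defines a predictor $f_\theta$ in two standard ways. In *classification*, $f_\theta(x)$ is 1 if the output is positive and 0 otherwise, and each wrong label costs 1. In *regression*, $f_\theta(x)$ is the output clipped to $[0,1]$, the labels are $L$-bit numbers in $[0,1]$, and the loss is the absolute or the squared error.

We ask whether a Turing machine can, in polynomial time, predict almost as well as the best network of a given architecture. We assume nothing about the data or about $\theta$. The inputs come from the grid $G=\{0,1,\dots,2^L\}^d$. This covers all fixed-point inputs, because the weights can absorb a shift and a scaling.

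> **Online Prediction**
>
> *Input:* Integers $n$ and $L$. In each round $\tau=1,\dots,n$, a point $x_\tau\in G$ and, after the learner has announced a prediction $\hat y_\tau$, a label $y_\tau$.
>
> *Task:* Minimize the regret
> $$\sum_{\tau=1}^n \mathrm{loss}(\hat y_\tau,y_\tau)-\inf_{\theta}\sum_{\tau=1}^n \mathrm{loss}(f_\theta(x_\tau),y_\tau).$$

In the weaker task of *agnostic learning*, the examples are drawn independently from an arbitrary distribution. With probability $1-\delta$, the learner must return a polynomial-time computable hypothesis of expected loss at most $\mathsf{Opt}+\varepsilon$, where $\mathsf{Opt}$ is the infimum of the expected loss of $f_\theta$. The hypothesis need not be a network.

The difficulty comes from the transcendence of $\sigma$. With unbounded weights, no approximation of $\sigma$ fixed in advance is accurate enough. Even for rational weights, we know of no polynomial-time procedure that finds the sign of the output at a given point.

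**Related work.** The statistical side of the question is settled. Macintyre and Sontag [22] proved that every sigmoid architecture has finite VC dimension, and Karpinski and Macintyre [15] gave a polynomial bound. Kratsios et al. [18] obtained finite sample complexity for all fixed feedforward architectures definable in an o-minimal structure, and they point out that this yields no efficient algorithm. Finite VC dimension also leaves only $2^{O(L)}$ distinct classifiers on $G$. Exponential weights over all of them has regret $O(\sqrt{Ln})$ [7], but takes time exponential in $L$.

On the algorithmic side, the closest result is due to Maass [21]. He gave a polynomial-time agnostic learner for fixed architectures with piecewise polynomial activations and weights of bounded bit length. Koiran [17] and Lee, Bartlett and Williamson [20] allowed the size to grow for certain classes of real-valued networks with bounded input dimension or fan-in. The running time in [20] is polynomial in the magnitude of the output weights. Kernel methods handle smooth activations in high dimension under norm bounds [13, 28]. To our knowledge, no polynomial-time algorithm was known for classification with a general fixed sigmoid architecture, even for independent examples without noise.

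Finding optimal weights is a different matter. Hankala et al. [14] showed that training networks of sigmoid and identity gates is polynomial-time equivalent to the existential theory of the real exponential field $\mathbb R_{\exp}$. Macintyre and Wilkie [23] derived the decidability of this theory from Schanuel's conjecture. A proof of the conjecture has recently been reported, see [9], but decidability gives no bound on the running time, and we do not use it. For two-layer ReLU networks of unbounded width, Froese and Hertrich [12] proved that training is NP-hard already for $d=2$. When $d$ is part of the input, agnostic learning of a single halfspace is hard under lattice assumptions [26].

**Our results.** We solve Online Prediction in polynomial time for every fixed architecture, with arbitrary real weights (Theorem 2). The regret is
$$(L+\log n)^{O(1)}\,n^{1-\alpha},$$
where $\alpha=1/(2d+4)$ for classification and $\alpha=1/(4d+8)$ for regression. Polynomial-time agnostic learning follows (Corollary 2). The result covers every family of predictors definable in $\mathbb R_{\exp}$, so the architecture may also contain tanh, ReLU, softplus or softmax attention.

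The algorithm is not told the architecture, and it also competes with networks of growing size (Theorem 3). For fixed $d$ and fixed depth, its regret is $n^{1-\alpha}$ times a polynomial in $L+\log n$ and the size of the network. This holds for piecewise polynomial activations with arbitrary weights, and for sigmoid regression with weights of polynomial bit length. If pseudorandom functions exist in $\mathsf{TC}^0$, the degree of such a polynomial must depend on the depth and on $d$ (Section 3).

The proof has two parts. First, we attach each arriving point to an earlier one so that any polynomial of moderate degree is expected to change sign along few edges. Offline trees of this kind go back to Chazelle and Welzl [8]. Their construction reweights a list of ranges, and here that list would be exponentially long. We use instead the Christoffel–Darboux kernel [19], with an online rescaling reminiscent of Forster's [11]. Second, we show that on $G$ a sigmoid classifier coincides with a semialgebraic one of degree $L^{O(1)}$. This part adapts the point-counting method of Bombieri, Pila and Wilkie [5, 25] and relies on a parametrization theorem of Binyamini, Novikov and Zak [3]. It is needed only in the analysis.

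The results have limits. The algorithm returns no weights, the exponent of $L$ depends on the architecture, and we do not claim that $\alpha$ is optimal. Our bounds do not cover sigmoid classifiers of growing width.

## 2 Polynomial algorithm for fixed dimension

### 2.1 Preliminaries

In this section $d$ is fixed, and implicit constants may depend on it. We assume $2\le n\le 2^L$. For larger $n$, replace $L$ by $\lceil\log_2 n\rceil$.

A *sign class* of real polynomials $p_1,\dots,p_k$ on $\mathbb R^d$ is a nonempty set obtained by prescribing the sign, in $\{-1,0,1\}$, of every $p_i$. A *$(k,t)$-rule* is a function on $\mathbb R^d$ that is constant on the sign classes of some $k$ polynomials of degree at most $t$. A semialgebraic set has *complexity $T$*, where $T\ge2$, if its indicator is a $(T,T)$-rule. The coefficients are unrestricted.

**Proposition 1** ([2], Chapters 7 and 11)**.** *In every fixed dimension $d$, the following hold.*

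1. *Any $k\ge 1$ polynomials of degree at most $t\ge 1$ have $O((kt)^d)$ sign classes.*
2. *If a set has complexity $T$, then its coordinate projections, and all unions of its connected components, have complexity $T^{O(1)}$.*

We also use the o-minimal structure of *restricted sub-Pfaffian sets*. Such sets are assigned a format and a degree, and $\Omega_{F,E}$ denotes those of format at most $F$ and degree at most $E$. We write $\mathrm{poly}_F$ for a polynomial that depends only on $F$. We need only the following properties, which can be found in Sections 1.1, 1.2, 2 and 3 of the arXiv version of [3].

**Proposition 2** ([3, 4])**.**

1. *A semialgebraic subset of $[0,1]^d$ of complexity $T$ belongs to $\Omega_{O(1),T^{O(1)}}$.*
2. *The closure of a set in $\Omega_{F,E}$, and the intersection and difference of two such sets, have format bounded in terms of $F$ and degree $\mathrm{poly}_F(E)$.*
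3. *Take a set defined by a quantifier-free formula of $\mathbb R_{\exp}$ with real parameters, intersect it with a compact box, and project it to some coordinates. The result lies in $\Omega_{F,E}$, where $F$ and $E$ depend on the formula but not on the parameters or the box.*
4. *Let $Y\subseteq[0,1]^d$ be a nonempty set of dimension $\mu$ in $\Omega_{F,E}$, and let $r\ge1$ be an integer. There are $\mathrm{poly}_F(E,r)$ maps $\phi:(0,1)^\mu\to Y$ of class $C^r$ such that every point of $Y$ is within $\ell_\infty$-distance $2^{-r}$ of one of their images. All partial derivatives of order at most $r$ of their coordinates are at most 1 in absolute value.*

Two standard facts about dimension will be used [10]. A nonempty set $X$ in an o-minimal structure satisfies $\dim(\overline X\setminus X)<\dim X$. A semialgebraic set of dimension greater than $\mu$ has a projection to some $\mu+1$ coordinates with nonempty interior.

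The next lemma is the usual bound on the weights of a threshold function.

**Lemma 1.** *For every $t\ge1$ there is an integer $B=O(Lt^{d+1})$ with the following property. For every real polynomial $p$ of degree at most $t$, there is a polynomial $\tilde p$ of degree at most $t$ such that, on $G$, we have $1\le|\tilde p|<2^B$, and $\tilde p>0$ exactly where $p>0$.*

*Proof.* For $x\in G$, require $\tilde p(x)\ge1$ if $p(x)>0$, and $\tilde p(x)\le-1$ otherwise. This is a linear system in $u\le(t+1)^d$ unknown coefficients, with integer entries of absolute value at most $2^{Lt}$. It is satisfied by $\lambda p-1$ for large $\lambda$. By Cramer's rule, a minimal face of the solution set contains a point whose coordinates are at most $u!\,2^{Ltu}$ in absolute value. For this solution, $|\tilde p|\le u\cdot u!\,2^{Lt(u+1)}$ on $G$. ∎

Let $v_e(x)$ be the vector of all monomials of degree at most $e$, evaluated at $x$. For a finite set $S\subseteq\mathbb R^d$, let $r_e(S)$ be the rank of $\{v_e(x):x\in S\}$. We need a weak form of Macaulay's bound on the growth of Hilbert functions, and we include its short proof.

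**Lemma 2.** *If $0\le t\le D$ and $D\ge1$, then $r_{D-t}(S)\ge(1-dt/D)\,r_D(S)$.*

*Proof.* Order the monomials by degree and then lexicographically. Call a monomial *standard* if its restriction to $S$ is not a linear combination of the restrictions of smaller monomials. There are $r_e=r_e(S)$ standard monomials of degree at most $e$, and every divisor of a standard monomial is standard.

Consider the triples $(x^a,i,j)$, where $x^a$ is standard of degree $e\ge 1$ and $1\le j\le a_i$. There are $e(r_e-r_{e-1})$ of them, and the map $(x^a,i,j)\mapsto(x^a/x_i^j,\,i)$ is injective. Hence $e(r_e-r_{e-1})\le d\,r_{e-1}$, that is, $r_{e-1}\ge\frac e{e+d}r_e$. It follows that
$$r_{D-t}\ge r_D\prod_{e=D-t+1}^{D}\frac e{e+d}=r_D\prod_{i=1}^d\frac{D-t+i}{D+i}\ge r_D\Big(1-\frac tD\Big)^d\ge r_D\Big(1-\frac{dt}D\Big).\qquad∎$$

### 2.2 Algorithm

We first consider a more general game with $m$ actions. In round $\tau$ the learner sees $x_\tau\in G$, draws an action from a distribution $P_\tau$, and then sees a rational cost vector $c_\tau\in[0,1]^m$. The learner has *regret $R$ against* a function $f$ from points to actions if, for every sequence of points and costs,
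$$\sum_{\tau=1}^n\langle P_\tau,c_\tau\rangle\le\sum_{\tau=1}^n c_\tau(f(x_\tau))+R.$$

Our algorithm uses fresh coins in every round, so $P_\tau$ is determined by the data seen so far. The inequality therefore bounds the expected regret even if the data depend on earlier actions and $f$ is chosen in hindsight (compare [7, Lemma 4.1]).

**Theorem 1.** *There is a randomized polynomial-time algorithm that, simultaneously for all $k,t\ge1$, has regret*
$$O\big(k\,t^{2d+2}L^2\log(mn)\;n^{1-1/(2d+4)}\big)$$
*against every $(k,t)$-rule.*

The algorithm arranges the points into a random forest. Put
$$\gamma=\frac1{d+2},\qquad D=\lceil n^\gamma\rceil,\qquad N=(D+1)^d,\qquad v=v_D.$$
List the points of $\{0,\dots,D\}^d\subseteq G$ as $x_{1-N},\dots,x_0$. The nodes of the forest are the indices $1-N,\dots,n$, and the nodes $j\le0$ are its roots. Every node receives a positive integer weight $w_j$, and the roots have weight 1. Let
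$$\Sigma_\tau=\sum_{j\le\tau}w_j\,v(x_j)v(x_j)^{\top}.$$
No nonzero polynomial of degree at most $D$ vanishes on $\{0,\dots,D\}^d$, so $\Sigma_\tau$ is positive definite for $\tau\ge0$. When $x_\tau$ arrives, we set
$$K_\tau=v(x_\tau)^{\top}\Sigma_{\tau-1}^{-1}v(x_\tau),\qquad w_\tau=\Big\lceil\frac1{K_\tau}\Big\rceil,\qquad \pi_\tau(j)=\frac{w_j\big(v(x_j)^{\top}\Sigma_{\tau-1}^{-1}v(x_\tau)\big)^2}{K_\tau}\quad(j<\tau).\tag{1}$$
By the definition of $\Sigma_{\tau-1}$, the numbers $\pi_\tau(j)$ sum to 1. Each node $\tau\ge1$ chooses its parent from $\pi_\tau$, independently of the others.

One coordinate of $v$ is the constant 1, so the Cauchy–Schwarz inequality gives $1\le K_\tau\sum_{j<\tau}w_j$. Thus $w_\tau\le\sum_{j<\tau}w_j$, and the total weight is at most $2^nN$. All quantities in (1) can therefore be computed exactly in polynomial time.

**Lemma 3.** *Fix $x_1,\dots,x_n\in G$ and a $(k,t)$-rule $f$. Let $\Phi$ be the number of nodes $\tau\ge1$ whose parent $j$ satisfies $f(x_j)\ne f(x_\tau)$. Then $\mathbb E\,\Phi=O(k\,t^{2d+2}L^2n^{1-\gamma})$.*

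*Proof.* If $dt>D$, the bound follows from $\Phi\le n$. Assume $dt\le D$.

Apply Lemma 1 to the $k$ polynomials that define $f$ and to their negatives. If $f$ differs at two points of $G$, then one of the $2k$ resulting polynomials has opposite signs at these points. So fix a polynomial $p$ of degree at most $t$ with $1\le|p|<2^B$ on $G$, and write $p_j=p(x_j)$. Call $\tau$ *cut* if its parent $j$ satisfies $p_jp_\tau<0$. It suffices to show that the expected number of cut nodes is $O(t^{2d+2}L^2n^{1-\gamma})$.

Fix a scale $s\in\{1,2,4,\dots,2^{B-1}\}$. With $v'=v_{D-t}$, define
$$\Sigma'_\tau=\sum_{j\le\tau}w_j(p_j^2+s^2)\,v'(x_j)v'(x_j)^{\top},\qquad K'_\tau=(p_\tau^2+s^2)\,v'(x_\tau)^{\top}(\Sigma'_{\tau-1})^{-1}v'(x_\tau),$$
and let $\eta_\tau=1-K'_\tau/K_\tau$. We show that $\eta_\tau$ controls the probability of a cut, and then that the sum of the $\eta_\tau$ is small.

**Claim 1.** *For every $\tau\ge1$ we have $\eta_\tau\ge0$. If $s\le|p_\tau|<2s$, then $\tau$ is cut with probability at most $5\eta_\tau$.*

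*Proof of Claim 1.* On complex polynomials of degree at most $D$, use the inner product $\langle g,h\rangle=\sum_{j<\tau}w_j\,g(x_j)\overline{h(x_j)}$. Consider the real polynomial
$$\psi(y)=v(y)^{\top}\Sigma_{\tau-1}^{-1}v(x_\tau)/K_\tau.$$
It satisfies $\langle g,\psi\rangle=g(x_\tau)/K_\tau$ for every $g$ of degree at most $D$. Moreover, $\|\psi\|^2=1/K_\tau$ and $\pi_\tau(j)=K_\tau w_j\psi(x_j)^2$.

We compare $\psi$ with the polynomial
$$g(y)=(p(y)+\mathrm is)(p_\tau-\mathrm is)\;v'(y)^{\top}(\Sigma'_{\tau-1})^{-1}v'(x_\tau)/K_\tau,$$
which has degree at most $D$. The definitions give $g(x_\tau)=K'_\tau/K_\tau$ and $\|g\|^2=K'_\tau/K_\tau^2$. Hence
$$\|g-\psi\|^2=\frac{K'_\tau}{K_\tau^2}-2\frac{K'_\tau}{K_\tau^2}+\frac1{K_\tau}=\frac{\eta_\tau}{K_\tau},\tag{2}$$
and in particular $\eta_\tau\ge0$.

The value $g(x_j)$ is a real multiple of $z_j=(p_j+\mathrm is)(p_\tau-\mathrm is)$, while $\psi(x_j)$ is real. So $|g(x_j)-\psi(x_j)|$ is at least the distance from $\psi(x_j)$ to the line $\mathbb Rz_j$, which is $|\psi(x_j)|\,|\mathrm{Im}\,z_j|/|z_j|$.

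Suppose that $s\le|p_\tau|<2s$ and $p_jp_\tau<0$. Then $(p_\tau-p_j)^2\ge s^2+p_j^2$, and so
$$\frac{(\mathrm{Im}\,z_j)^2}{|z_j|^2}=\frac{s^2(p_\tau-p_j)^2}{(p_j^2+s^2)(p_\tau^2+s^2)}\ge\frac{s^2}{p_\tau^2+s^2}\ge\frac15 .$$
Summing over all such $j$ and using (2), we obtain
$$\eta_\tau=K_\tau\|g-\psi\|^2\ge\frac15\sum_{j<\tau:\,p_jp_\tau<0}\pi_\tau(j).\qquad∎$$

Put $A=N\ln\big((N+n)4^{LD}\big)$, so that $A=O(LD^{d+1})=O(Ln^{1-\gamma})$. By Hadamard's inequality,
$$\det\sum_{j\le\tau}v_e(x_j)v_e(x_j)^{\top}\le\exp(A)\qquad\text{for all }e\le D\text{ and }\tau\le n.\tag{3}$$
The next claim uses a log-determinant potential, as in the analysis of online linear regression [7, Chapter 11].

**Claim 2.** $\sum_{\tau=1}^n\eta_\tau\le2\,(dtn/D+3A+3NB)$.

*Proof of Claim 2.* In round $\tau$, the determinant of $\Sigma$ is multiplied by $1+w_\tau K_\tau$, and that of $\Sigma'$ by $1+w_\tau K_\tau(1-\eta_\tau)$. Since $w_\tau K_\tau\ge1$ and $\eta_\tau\ge 0$, the ratio of the second factor to the first is at most $1-\eta_\tau/2\le\exp(-\eta_\tau/2)$. Therefore
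$$\frac12\sum_\tau\eta_\tau\le\ln\frac{\det\Sigma_n}{\det\Sigma'_n}+\ln\frac{\det\Sigma'_0}{\det\Sigma_0}.\tag{4}$$
The number $\det\Sigma_0$ is a positive integer, and $p_j^2+s^2\le2\cdot4^B$. By (3), the last term of (4) is at most $A+3NB$.

For the other term, let $M_e$ be the maximum of $\sum_{j\in J}\ln w_j$ over all sets of nodes $J$ for which $(v_e(x_j))_{j\in J}$ is a basis. The Cauchy–Binet formula gives
$$\det\sum_{j\le n}w_j\,v_e(x_j)v_e(x_j)^{\top}=\sum_J\det\big((v_e(x_j))_{j\in J}\big)^2\prod_{j\in J}w_j .$$
The squared minors are integers, and their sum is at most $\exp(A)$ by (3). So the logarithm of this determinant lies between $M_e$ and $M_e+A$. As $p_j^2+s^2\ge1$, we conclude that
$$M_D\le\ln\det\Sigma_n\le M_D+A,\qquad\ln\det\Sigma'_n\ge M_{D-t}.\tag{5}$$

The greedy algorithm finds a basis of maximum weight, and all $\ln w_j$ are nonnegative. Hence
$$M_e=\int_0^\infty r_e\big(\{x_j:\ln w_j>u\}\big)\,du,$$
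and Lemma 2 yields $M_{D-t}\ge(1-dt/D)M_D$.

It remains to bound $M_D$. Let $\tilde K_\tau$ be the value that $K_\tau$ would have if all weights were 1. Since $w_j\ge1$, we have $K_\tau\le\tilde K_\tau$, and so
$$1+w_\tau K_\tau\le2+K_\tau\le2(1+\tilde K_\tau).$$
The product $\det\Sigma_0\prod_\tau(1+\tilde K_\tau)$ is the determinant in (3) for $e=D$ and $\tau=n$. Thus $\det\Sigma_n\le2^n\exp(A)$ and $M_D\le n+A$.

By (5), the first term on the right of (4) is at most $A+(dt/D)(n+A)\le dtn/D+2A$. ∎

Every $\tau$ satisfies $s\le|p_\tau|<2s$ for one of the $B$ scales. By the two claims, the expected number of cut nodes is at most
$$10B\,(dtn/D+3A+3NB)=O(t^{2d+2}L^2n^{1-\gamma}).$$
This proves Lemma 3. ∎

We now predict by exponential weights over the labelings of the forest. Prediction on random trees with a small expected cut appears in [6], and the potential argument below is standard [7].

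*Proof of Theorem 1.* For a fixed forest, consider the following random labeling $a$ of its nodes by actions. The roots receive independent uniform labels. Every other node copies the label of its parent with probability $1-1/n$, and otherwise receives a fresh uniform label. Let $\beta=1/(1+\lceil n^{\gamma/2}\rceil)$.

Round $\tau$ of the algorithm consists of three steps.

1. Compute $w_\tau$ and $\pi_\tau$ by (1).
2. With fresh coins, draw the parents of the nodes $1,\dots,\tau$ from $\pi_1,\dots,\pi_\tau$.
3. Reweight the distribution of $a$ by $\prod_{j=1}^{\tau-1}(1-\beta c_j(a_j))$, and play an action drawn from the resulting distribution of $a_\tau$.

The distribution in Step 3 is computed exactly, in polynomial time, by dynamic programming on the forest. We sample from rational distributions by rejection, and play an arbitrary action if polynomially many trials fail. This happens with probability at most $1/n$ per round and adds at most 1 to the regret.

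Fix the data and a forest $\mathcal T$ on all the nodes. Let $P^{\mathcal T}_\tau$ be the distribution of Step 3 for the restriction of $\mathcal T$ to the nodes up to $\tau$. Put $Z_\tau=\mathbb E_a\prod_{j=1}^{\tau}(1-\beta c_j(a_j))$. Then $Z_\tau=Z_{\tau-1}(1-\beta\langle P^{\mathcal T}_\tau,c_\tau\rangle)$, so
$$\ln Z_n\le-\beta\sum_\tau\langle P^{\mathcal T}_\tau,c_\tau\rangle .$$

The labeling $a_j=f(x_j)$ has probability at least $m^{-N}(mn)^{-\Phi}(1-1/n)^n\ge(mn)^{-N-\Phi}/4$. We bound $Z_n$ from below by the contribution of this labeling and use $\ln(1-z)\ge-z-z^2$ for $0\le z\le1/2$. This gives
$$\sum_\tau\langle P^{\mathcal T}_\tau,c_\tau\rangle\le\sum_\tau c_\tau(f(x_\tau))+\beta n+\frac{(N+\Phi)\ln(mn)+\ln4}\beta .$$
Finally, $P_\tau=\mathbb E_{\mathcal T}P^{\mathcal T}_\tau$ and $N=O(n^{1-\gamma})$. Taking expectations and applying Lemma 3 gives the stated bound, since $\gamma/2=1/(2d+4)$. ∎

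Say that $f:G\to[0,1]$ has *level complexity $T$* if every set $\{x\in G:f(x)\ge\lambda\}$ is the intersection of $G$ with a semialgebraic set of complexity $T$. Recall that $\alpha=1/(2d+4)$ for classification and $\alpha=1/(4d+8)$ for regression.

**Corollary 1.** *There is a polynomial-time algorithm for Online Prediction that, for all $T$, has regret $O(T^{2d+3}L^3n^{1-\alpha})$ against every predictor of level complexity $T$.*

*Proof.* A classifier of level complexity $T$ agrees on $G$ with a $(T,T)$-rule, so Theorem 1 applies with two actions. For regression, let $m=\lceil n^\alpha\rceil$ and use the actions $0,1/m,\dots,1$. Rounding $f$ down to these values increases its total loss by $O(n/m)$, and the rounded function agrees on $G$ with an $(mT,T)$-rule. In both cases the logarithmic factor in Theorem 1 is $O(L)$. ∎

### 2.3 Networks of fixed architecture

We now bound the level complexity of a fixed architecture. Let $G'=2^{-L}G\subseteq[0,1]^d$. Grid points far from the decision boundary cause no trouble, because the boundary can be approximated by polynomial maps. The next lemma shows that the grid points very close to the boundary lie on an algebraic set of lower dimension. Its auxiliary polynomial is found by the pigeonhole principle, as in Wilkie's form of the Bombieri–Pila method (see [3]).

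**Lemma 4.** *Let $Y\subseteq[0,1]^d$ be a nonempty set of dimension $\mu<d$ in $\Omega_{F,E}$. There are semialgebraic sets $U$ and $Z$ of complexity $\mathrm{poly}_F(E,L)$ such that*
$$Y\subseteq U,\qquad U\cap G'\subseteq Z,\qquad\dim Z\le\mu .$$

*Proof.* Set $b=8(16d^2L)^\mu$, $H=4d^2bL$ and $r=4H$. Take the maps $\phi$ of Proposition 2(4), and shift their domain to $(-\frac12,\frac12)^\mu$.

Fix one map $\phi$, and let $\chi$ be its Taylor polynomial of order $r-1$ at the origin. Each coordinate of $\phi-\chi$ is at most $(\mu/2)^r/r!\le2^{-r}$ in absolute value. Define
$$U_\phi=\big\{x\in[0,1]^d:\ \|x-\chi(z)\|_\infty\le2^{1-r}\text{ for some }z\in[-\tfrac12,\tfrac12]^\mu\big\}.$$
These sets cover $Y$, and each has complexity $r^{O(1)}$ by Proposition 1.

Write $\|\cdot\|_1$ for the sum of the absolute values of the coefficients of a polynomial. This norm is submultiplicative. Every coordinate of $\chi$ has norm at most $\exp(\mu)\le4^d$.

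Fix a set $J$ of $\mu+1$ coordinates. Consider integer polynomials $Q$ in these coordinates, of degree less than $b$ in each, with coefficients of absolute value less than $2^H$. Every such $Q$ satisfies
$$\|Q\circ\chi\|_1\le b^d\,2^H\,4^{d^2b}\le2^{2H}.$$
Its Lipschitz constant on $[-1,2]^d$, for the $\ell_\infty$-norm, is at most $b^d\,2^H\cdot db\,2^{db}\le2^{2H}$.

The polynomial $Q\circ\chi$ has at most $r^\mu$ monomials of degree less than $r$. Divide $[-2^{2H},2^{2H}]$ into at most $2^{7H}$ intervals of length $2^{-r}$, and record which interval contains the coefficient of each of these monomials. There are at most $2^{7Hr^\mu}$ possible records. On the other hand, there are $2^{Hb^{\mu+1}}=2^{8Hr^\mu}$ polynomials $Q$ with nonnegative coefficients. Two of them have the same record. Let $Q_J\neq0$ be their difference.

On $[-\frac12,\frac12]^\mu$, the terms of $Q_J\circ\chi$ of degree less than $r$ contribute at most $2^{\mu-r}$ in absolute value. The other terms contribute at most $2^{2H-r}$. For $x\in U_\phi$, the Lipschitz bound now gives
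$$|Q_J(x)|\le2^{\mu-r}+2^{2H-r}+2^{2H+1-r}\le4\cdot2^{-2H}<2^{-dbL}.$$
If also $x\in G'$, then $Q_J(x)$ is an integer multiple of $2^{-dbL}$, and hence $Q_J(x)=0$.

Let $Z_\phi$ be the common zero set of the polynomials $Q_J$ over all $J$. It contains $U_\phi\cap G'$. Each of its projections to $\mu+1$ coordinates has empty interior, so $\dim Z_\phi\le\mu$. We take $U=\bigcup_\phi U_\phi$ and $Z=\bigcup_\phi Z_\phi$. The complexity bounds hold because $r=L^{O(1)}$ and there are $\mathrm{poly}_F(E,r)$ maps. ∎

**Lemma 5.** *For every $X\subseteq[0,1]^d$ in $\Omega_{F,E}$, there is a semialgebraic set $S$ of complexity $\mathrm{poly}_F(E,L)$ with $S\cap G'=X\cap G'$.*

*Proof.* We prove the following statement by induction on $\dim V$. For every semialgebraic set $V\subseteq[0,1]^d$ of complexity $T$, there is a set $S_V$ of complexity $\mathrm{poly}_F(E,L,T)$ with
$$S_V\cap G'=X\cap V\cap G'.$$
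The lemma is the case $V=[0,1]^d$. For empty $V$ there is nothing to prove.

Let $V$ be nonempty, and consider the boundary of $X$ relative to $V$,
$$Y=V\cap\overline{V\cap X}\cap\overline{V\setminus X}.$$
Each point of $Y$ lies in the closures of both $V\cap X$ and $V\setminus X$, but in only one of these two sets. Hence $\dim Y<\dim V$. By Proposition 2, the format of $Y$ is bounded in terms of $F$, and its degree is $\mathrm{poly}_F(E,T)$. Apply Lemma 4 to $Y$ to obtain $U$ and $Z$. If $Y$ is empty, take $U=Z=\emptyset$.

Let $V_0$ be a connected component of $V\setminus U$. The closed sets $\overline{V\cap X}$ and $\overline{V\setminus X}$ cover $V_0$, and they have no common point in it because $Y\subseteq U$. So $V_0$ is contained in $X$ or disjoint from $X$. Consequently $S_0=X\cap(V\setminus U)$ is a union of components of $V\setminus U$. By Proposition 1, it is semialgebraic of complexity $\mathrm{poly}_F(E,L,T)$.

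All grid points of $V\cap U$ lie in $V'=V\cap Z$. This set has complexity $\mathrm{poly}_F(E,L,T)$ and smaller dimension than $V$. We may therefore take $S_V=S_0\cup S_{V'}$. The recursion has at most $d+1$ levels, so the complexity stays polynomial. ∎

A family of predictors is *definable in $\mathbb R_{\exp}$* if the relation $f_\theta(x)=y$ is expressed by one first-order formula in $\theta,x,y$ over $(\mathbb R,+,\cdot,<,\exp)$. Every sigmoid architecture gives such a family: introduce one quantified variable for each gate.

**Theorem 2.** *There is a polynomial-time algorithm for Online Prediction with the following property. For every family $(f_\theta)$ of predictors on $\mathbb R^d$ definable in $\mathbb R_{\exp}$, there is a constant $C$ such that the regret against every $f_\theta$ is at most $C\,L^C\,n^{1-\alpha}$.*

*Proof.* Consider a level set $X=\{x\in[0,1]^d:f_\theta(2^Lx)\ge\lambda\}$. It is defined by a fixed formula with the real parameters $\theta$, $2^L$ and $\lambda$. By Wilkie's theorem [27], every formula of $\mathbb R_{\exp}$ is equivalent to an existential one. So $X$ is the projection of a set defined by a fixed quantifier-free formula with these parameters.

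Choose a compact box that contains a preimage of each of the finitely many points of $X\cap G'$. Restricting to this box before projecting gives a set $X'\subseteq X$ with $X'\cap G'=X\cap G'$. This truncation is taken from [3]. By Proposition 2(3), $X'\in\Omega_{F,E}$, where $F$ and $E$ depend only on the family.

By Lemma 5, the level complexity of $f_\theta$ on $G$ is bounded by a polynomial in $L$ that does not depend on $\theta$. Corollary 1 completes the proof. ∎

### 2.4 Networks of bounded depth

Call an activation *$q$-piecewise polynomial*, for $q\ge2$, if the real line splits into at most $q$ intervals on each of which it is a polynomial of degree at most $q$. ReLU and the threshold function are examples with $q=2$.

**Theorem 3.** *For all $d$ and $\Delta$ there is a constant $C$ such that, against networks with $d$ inputs, depth $\Delta$ and $W$ gates, the algorithm of Corollary 1 has regret at most*

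1. *$C\,(WqL)^C\,n^{1-\alpha}$ in classification and regression, if the activations are $q$-piecewise polynomial and the weights are arbitrary;*
2. *$C\,(W\ell L)^C\,n^{1-\alpha}$ in regression, if the activations are sigmoids and the weights are at most $2^\ell$ in absolute value, where $\ell\ge1$.*

*Proof.* For the first part we refine a partition layer by layer, as in [1]. We construct partitions $\Pi_0=\{\mathbb R^d\},\Pi_1,\dots,\Pi_\Delta$ such that, on each part of $\Pi_i$, every gate of depth at most $i$ computes a polynomial of degree at most $q^i$.

On a part of $\Pi_i$, the argument of each gate of depth $i+1$ is a polynomial of degree at most $q^i$. Subtracting the breakpoints of the activations gives at most $Wq$ polynomials. We split the part according to their signs, which by Proposition 1 produces $O((Wq^{i+1})^d)$ pieces.

Since $\Delta$ is fixed, the number of parts, the number of polynomials used and their degrees are all $(Wq)^{O(1)}$. Every part is a union of sign classes of these polynomials. A level set of the predictor needs one more polynomial for each part of $\Pi_\Delta$. So the level complexity is $(Wq)^{O(1)}$, and Corollary 1 applies.

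For the second part we approximate $\sigma$. On the strip $|\mathrm{Im}\,z|\le1$ we have $\mathrm{Re}\,e^{-z}>0$, so $\sigma$ is holomorphic there and $|\sigma|\le1$. By Cauchy's estimate, its Taylor coefficients at real points are at most 1 in absolute value.

Let $\rho\ge1$ be an integer. Split $[-\rho,\rho)$ into unit intervals, and on each of them let $\tilde\sigma$ be the Taylor polynomial of $\sigma$ of degree $\rho$ at the midpoint. Let $\tilde\sigma$ be 0 to the left of $[-\rho,\rho)$ and 1 to the right. Then $\tilde\sigma$ is $(2\rho+2)$-piecewise polynomial, and $|\tilde\sigma-\sigma|\le2^{-\rho}$ on $\mathbb R$.

Replace $\sigma$ by $\tilde\sigma$ in every gate, and put $\Lambda=W2^{\ell+1}$. As $\sigma$ is 1-Lipschitz, induction shows that a gate of depth $i$ changes by at most $\Lambda^{i-1}2^{-\rho}$. The output changes by at most $\Lambda^\Delta2^{-\rho}$. For $\rho=\lceil\Delta\log_2\Lambda\rceil+L$ this is at most $1/n$, so the total loss changes by $O(1)$. It remains to apply the first part with $q=2\rho+2$. ∎

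The standard online-to-batch conversion now gives agnostic learning.

**Corollary 2.** *Every family definable in $\mathbb R_{\exp}$, and in particular every fixed sigmoid architecture with arbitrary real weights, is agnostically learnable on $G$ in time polynomial in $L$, $1/\varepsilon$ and $\log(1/\delta)$. For fixed $d$ and $\Delta$, the same holds for the two classes of Theorem 3, in time that is also polynomial in $W$ and in $q$ or $\ell$, respectively.*

*Proof.* Let $\varepsilon\le 1$. Choose $n$ so that the regret bound, with $L+\lceil\log_2n\rceil$ in place of $L$, is at most $\varepsilon n/4$. A polynomial value of $n$ suffices.

Draw $n$ examples, a uniform round $\tau$, and the coins for that round. The hypothesis maps $x$ to the prediction that the algorithm makes in round $\tau$, after the first $\tau-1$ examples, when $x_\tau=x$. The $\tau$-th example is independent of the earlier ones. Hence the expected loss of this hypothesis, averaged over all the choices, is at most $\mathsf{Opt}+\varepsilon/4$.

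Since $\mathsf{Opt}\le1$, Markov's inequality shows that its expected loss is at most $\mathsf{Opt}+\varepsilon/2$ with probability at least $\varepsilon/6$. Generate $O(\varepsilon^{-1}\log(2/\delta))$ independent hypotheses, estimate their losses within $\varepsilon/4$ on fresh examples, and return the best. ∎

## 3 Cryptographic lower bound

The exponent in Theorem 3 depends on $\Delta$ and on $d$. We show that both dependences are unavoidable, even for independent examples. The argument combines bit extraction, as in [1], with the cryptographic approach to hardness of learning [16].

We assume that there is a family of functions $F_\kappa:\{0,1\}^\nu\to\{0,1\}$, indexed by a random key $\kappa$, with two properties. First, no polynomial-time algorithm with oracle access distinguishes $F_\kappa$ from a uniformly random function with constant advantage for all large $\nu$. Second, there are constants $\Delta_0$ and $C_0\ge1$ such that every $F_\kappa$ has a threshold circuit of depth $\Delta_0$ with at most $\nu^{C_0}$ gates and polynomially bounded integer weights. Naor and Reingold [24] constructed such a family from the decisional Diffie–Hellman assumption.

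Below, *learnable* means agnostically learnable for the absolute error, with $\varepsilon=\delta=1/10$.

**Theorem 4.** *Under this assumption, there is no constant $C$ such that, for every fixed $\Delta$, sigmoid networks with one input, depth $\Delta$, $W$ gates and weights at most $2^\ell$ in absolute value are learnable in time $O((W\ell L)^C)$.*

*Proof.* Suppose that such a $C$ exists, and fix an integer $a>CC_0$. Let $b=2^{\lceil\log_2\nu\rceil}$ and $L=a\log_2b$. We identify $x\in\{0,\dots,b^a-1\}$ with its binary expansion, padded with zeros to length $\nu$.

We first compute $F_\kappa(x)$ from the single input $x$ with threshold gates. Let $x^{(a-1)},\dots,x^{(0)}$ be the digits of $x$ in base $b$. For $i=a-1,\dots,0$ and $1\le j<b$, introduce the gate
$$g_{i,j}=\Big[\,x-\sum_{i'>i}x^{(i')}b^{i'}-jb^i\ge0\,\Big],$$
which equals 1 exactly when $x^{(i)}\ge j$. Any function $\varphi$ of the digit $x^{(i)}$ is equal to
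$$\varphi(0)+\sum_{j=1}^{b-1}(\varphi(j)-\varphi(j-1))\,g_{i,j}.$$
So the digit and each of its bits are integer affine combinations of these gates.

Feeding the bits to the circuit for $F_\kappa$ gives a threshold network of depth $\Delta=a+\Delta_0$ with $W\le ab+\nu^{C_0}$ gates. Its weights and biases are integers. At each gate, their absolute values sum to at most some $S=\nu^{O(1)}$.

Replace each gate $[z\ge0]$ by $\sigma(40S(z+\frac12))$. By induction, each gate changes by at most $1/(10S)$. Indeed, the integer $z$ is then perturbed by at most $1/10$, so $z+\frac12$ keeps its sign and has absolute value at least $1/4$. The new error is at most $\exp(-10S)\le1/(10S)$.

We obtain a sigmoid network with $\ell=O(\log\nu)$ whose output is within $1/10$ of $F_\kappa(x)$ for all $x<b^a$. On these parameters the learner runs in time $O((\nu^{C_0}\log^2\nu)^C)=o(b^a)$.

Now run the learner on uniform points $x<b^a$ labeled by the oracle, and evaluate its hypothesis $h$ at a fresh uniform point $x$. Enforce the time bounds and clip $h$ to $[0,1]$. Accept with probability $|h(x)-y|$, where $y$ is the oracle's value at $x$.

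If the oracle is $F_\kappa$, the acceptance probability is at most $\mathsf{Opt}+\varepsilon+\delta\le3/10$. If the oracle is random, then $x$ has not been queried before with probability $1-o(1)$, and the acceptance probability is at least $1/2-o(1)$. This contradicts pseudorandomness. ∎

If the $a$ digits are supplied as separate inputs, all the gates $g_{i,j}=[x^{(i)}-j\ge0]$ fit into one layer. The same proof then gives the dependence on the dimension.

**Corollary 3.** *Under the same assumption, there is no constant $C$ such that, for every fixed $d$, sigmoid networks with $d$ inputs, depth $\Delta_0+1$, $W$ gates and weights at most $2^\ell$ in absolute value are learnable in time $O((W\ell L)^C)$.*
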